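\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathscr{F}}

\title{\bf Complex valued semi-linear heat equations in $E^s_\sigma$:\\ a sharp criterion and the loss of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\partial_tu-\Delta u=u^m$, with an integer $m\ge2$, for data $u_0\in E^s_\sigma$ whose Fourier transforms are supported in the first octant, or in any closed convex cone containing no line. Chen, Wang and Wang obtained a global solution in a fixed space $E^{s_0}_\sigma$ when the spectrum avoids the origin or $m\ge1+4/d$. We determine when this conclusion is true. For all $d,m,s,\sigma$, every complex multiple of $u_0$ has such a solution if and only if
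$$
\lim_{t\to\infty}t^{1/(m-1)}\|e^{t\Delta}u_0\|_\infty=0 .
$$
No positivity is assumed. We give two-sided bounds for the best $s_0$ and for its growth in time when the criterion fails, and we show that the exponent $1+4/d$ is sharp. The error bound $C^j/(j!)^2$ for the iteration is shown to be optimal, and to hold without a spectral gap if $m>1+4/d$. The necessity of the criterion comes from a universal bound for holomorphic families of solutions, which needs no support condition.
\end{abstract}

\section{Introduction}

The space $E^s_\sigma$ used in \cite{CWW} has the norm $\|\langle\xi\rangle^\sigma2^{s|\xi|_1}\widehat f\|_2$, where $|\xi|_1=\sum_j|\xi_j|$. For $s<0$ it contains all Sobolev spaces. On the first octant $\R^d_I=[0,\infty)^d$ the function $|\xi|_1$ is linear and comparable to the Euclidean norm $|\xi|$, and we need nothing else about the octant. So we fix a closed convex cone $\Gamma\subset\R^d$ which has interior points and contains no line, together with $v\in\R^d$ and $\kappa>0$ such that $v\cdot\xi\ge\kappa|\xi|$ on $\Gamma$. Put
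$$
P_y=\F^{-1}e^{-y\,v\cdot\xi}\F,\qquad y\in\R .
$$
This is the complex translation $P_yf(x)=f(x+iyv)$.

\begin{definition}
For $s,\sigma\in\R$, the space $E^s_\sigma(\Gamma)$ consists of all $f$ such that $\widehat f$ is a measurable function vanishing outside $\Gamma$ and
$$
\|f\|_{E^s_\sigma}:=\|\langle\xi\rangle^\sigma e^{s\,v\cdot\xi}\widehat f\|_2=\|P_{-s}f\|_{H^\sigma}<\infty .
$$
Its elements are identified with their Fourier transforms. We write $H^\sigma(\Gamma)=E^0_\sigma(\Gamma)$ and $\cE=\bigcup_{s,\sigma}E^s_\sigma(\Gamma)$.
\end{definition}

For $\Gamma=\R^d_I$ and $v=(\ln2,\dots,\ln2)$ this is the norm of \cite{CWW}. Since $E^s_\sigma(\Gamma)\subset E^{s'}_{\sigma'}(\Gamma)$ whenever $s'<s$, the leading index is $s$. This paper concerns the loss in $s$ for the semi-linear heat equation (SLH)
\begin{equation}\label{SLH}
\partial_tu-\Delta u=u^m,\qquad u(0)=u_0\in\cE,
\end{equation}
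where $x\in\R^d$, $d\ge1$, and $m\ge2$ is an integer.

For nonnegative solutions the theory goes back to Fujita \cite{Fu} and Weissler \cite{We}. The comparison principle shows that $t^{1/(m-1)}\|e^{t\Delta}u_0\|_\infty$ is bounded by a universal constant as long as such a solution exists, see \cite{QS}. Smallness of this quantity is not sufficient for global existence of general real solutions, as Brandolese and Cortez \cite{BC} showed by using positivity of the Fourier transform. For $m>1+2/d$, Diebou and Phuc \cite{DP} recently found a space of data which is optimal among nonnegative distributions. Complex valued solutions obey no comparison principle. For their global existence and blowup we refer to Guo, Ninomiya, Shimojo and Yanagida \cite{GNSY} and to Nouaili and Zaag \cite{NZ}.

Following the work \cite{FGLW} on the Navier--Stokes equations, Chen, Wang and Wang \cite[Theorem 2.1]{CWW} proved the following. If $s<0$, $\sigma\ge d/2-2/(m-1)$, $u_0\in E^s_\sigma$ and $\operatorname{supp}\widehat u_0\subset\R^d_I\setminus\{0\}$, then \eqref{SLH} has a unique solution
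\begin{equation}\label{fixed}
u\in C([0,\infty);E^{s_0}_\sigma)\quad\text{for some }s_0\le s,
\end{equation}
and the $j$-th iterate approximates it with error $C^j/(j!)^2$. They obtained \eqref{fixed} without the gap at the origin when $m\ge1+4/d$. The method has been applied to other models, see \cite{Ch} and its references. The most general existence theorem known to us is due to Nakanishi and Wang \cite{NW}. It covers a very wide class of equations and spectra in a half space, with no gap. Their solutions lie in spaces much larger than $\cE$, and their explicit estimate has a time dependent Gaussian weight in the frequency. It does not decide whether \eqref{fixed} holds.

Our main result, Theorem \ref{main}, says that \eqref{fixed} holds for all complex multiples of $u_0$ if and only if $t^{1/(m-1)}\|e^{t\Delta}u_0\|_\infty\to0$. In that case the rough solution becomes a classical one in finite time and decays in every Sobolev space. Theorem \ref{loss} measures the loss in $s$ on a finite time interval. For instance, if $d=1$, $m=2$, $v=1$ and $u_0=(1-ix)^{-3/4}$, then the best index on $[0,T]$ is $-(1+o(1))T^{4/3}$.

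The sufficiency rests on the fact that $e^{t\Delta}$ is dominated by $P_{\sqrt t}$. Together with $\sqrt t\le\sqrt\tau+\sqrt{t-\tau}$, this removes the singularity of Duhamel's integral at $\tau=0$. The same inequality is familiar from the study of analyticity \cite{FT,LR}. The necessity is the main difficulty, because the terms of the Picard series may cancel. We regard the amplitude of the data as a complex variable, and prove that a holomorphic family of solutions passing through zero obeys a universal bound. The proof is a rescaling argument in the spirit of Zalcman \cite{Za} and of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. Its weight is chosen so that the limit is an exponential in the parameter, as in Wiman--Valiron theory \cite{Ha}. Hartogs' subharmonicity argument then leads from families to individual solutions.

\subsection{Some notations and preliminaries}

We write $\alpha=2/(m-1)$, so that $\alpha m=\alpha+2$, and $\sigma_c=d/2-\alpha$. Let $I_T=[0,T]$ for $T<\infty$ and $I_\infty=[0,\infty)$. All constants may depend on $d,m,\Gamma,v$. The integral form of \eqref{SLH} and its iteration are
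\begin{equation}\label{int}
u=e^{t\Delta}u_0+\cA(u^m),\qquad u^{(j+1)}=e^{t\Delta}u_0+\cA\big((u^{(j)})^m\big),\quad u^{(0)}=0,
\end{equation}
where $\cA F(t)=\int_0^te^{(t-\tau)\Delta}F(\tau)\,d\tau$.

The convolution of two functions supported in $\Gamma$ is an integral over a compact set. It defines a product on $\cE$, and $P_y(fg)=P_yf\,P_yg$. For $y>0$ the operator $P_y$ is bounded from $H^\sigma(\Gamma)$ to $H^r(\Gamma)$ for all $\sigma,r$. For $y\ge0$ its symbol agrees on $\Gamma$ with $e^{-y|v\cdot\xi|}$, which is the Fourier transform of a probability measure. Hence
\begin{equation}\label{mono}
\|P_yf\|_X\le\|f\|_X\qquad(y\ge0,\ X=L^\infty\text{ or }H^\sigma).
\end{equation}
We also use Moser's inequality
\begin{equation}\label{moser}
\|f^m\|_X\le C_X\|f\|_\infty^{m-1}\|f\|_X\qquad(X=L^\infty\text{ or }H^n,\ n=0,1,2,\dots).
\end{equation}

We recall the standard local theory in the Banach algebra $H^d(\Gamma)\subset L^2\cap C_0$. Each $f\in H^d(\Gamma)$ generates a unique maximal solution $w\in C([0,T^*);H^d(\Gamma))$. By \eqref{moser} and Gronwall's inequality it continues as long as it is bounded. From $\|w(t)\|_\infty\le\|f\|_\infty+\int_0^t\|w\|_\infty^m\,d\tau$ we get
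\begin{equation}\label{ode}
\|w(t)\|_\infty\le\big(\|f\|_\infty^{1-m}-(m-1)t\big)^{-1/(m-1)}\quad\text{if }(m-1)t\|f\|_\infty^{m-1}<1 .
\end{equation}
By the implicit function theorem, the set of $f$ with $T^*>T$ is open, and $f\mapsto w\in C([0,T];H^d)$ is holomorphic on it.

We call $u$ a \emph{solution} of \eqref{SLH} on $[0,T]$ if, for some $y$, the function $P_yu$ belongs to $C([0,T];H^d(\Gamma))$ and solves the integral equation with datum $P_yu_0$. The same equation then holds for every other $y$ with $P_yu\in C([0,T];H^d)$. This includes all solutions of \eqref{int} in any space $C([0,T];E^s_\sigma(\Gamma))$. A global solution is one which is a solution on each $[0,T]$.

Given $u_0\in\cE$, let $y_*=\inf\{y:P_yu_0\in L^2\}$. Put $N(y)=\|P_yu_0\|_\infty$ for $y>y_*$ and $N(y)=\infty$ otherwise. Then $N$ is nonincreasing. We set
$$
Y(T)=\inf\{y:\ (m-1)TN(y)^{m-1}<1\}.
$$
Existence and uniqueness in the next proposition are contained in \cite{NW}, in a larger class. We need the bound involving $Y$.

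\begin{prop}\label{exist}
Let $u_0\in\cE$. As $y,t,T\to\infty$,
\begin{equation}\label{decay}
N(y)=o(y^{-d/2}),\qquad\|e^{t\Delta}u_0\|_\infty=o(t^{-d/4}),\qquad\max(Y(T),0)=o(T^{\alpha/d}).
\end{equation}
For each $\lambda\in\C$ there is a unique global solution $U_\lambda$ with datum $\lambda u_0$. If $y>Y(T)$, then $\lambda\mapsto P_yU_\lambda\in C([0,T];H^d)$ is holomorphic in a neighbourhood of $\{|\lambda|\le1\}$.
\end{prop}

\begin{proof}
Split $\int e^{-yv\cdot\xi}|\widehat u_0|\,d\xi$ at $|\xi|=\delta$ and use the Cauchy--Schwarz inequality. This gives $N(y)\le Cy^{-d/2}\|\widehat u_0\|_{L^2(|\xi|\le\delta)}+O(e^{-\kappa\delta y/2})$ for every $\delta>0$, which proves the first relation. The second is proved in the same way, and the third follows from the first. The remaining assertions follow from the local theory and \eqref{ode}, applied to $\lambda P_yu_0$, and from the injectivity of $P_y$.
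\end{proof}

From now on $u=U_1$. We measure the loss of regularity by
$$
\rho_\lambda(T)=\inf\{y:\ P_yU_\lambda\in C([0,T];L^2)\},\qquad\rho(T)=\sup_{|\lambda|=1}\rho_\lambda(T).
$$
Whatever $\sigma'$ is, $U_\lambda\in C([0,T];E^{s'}_{\sigma'})$ holds for $s'<-\rho_\lambda(T)$ and fails for $s'>-\rho_\lambda(T)$. By Proposition \ref{exist}, $\rho(T)\le Y(T)$.

Section \ref{s2} contains the main theorem and its proof. Section \ref{s3} deals with the growth of $\rho(T)$. The examples in Section \ref{s4} show that the exponents $1+4/d$ and $\sigma_c$ are sharp, and that the phase of the data matters.

\section{SLH in a fixed space $E^{s_0}_\sigma$}\label{s2}

For $f\in\cE$ and $t>0$, the function $e^{t\Delta}f$ lies in every Sobolev space. For $0<T\le\infty$ we define
$$
B_T(f)=\sup_{t\in I_T\setminus\{0\}}t^{\alpha/2}\|e^{t\Delta}f\|_\infty,\qquad L(f)=\limsup_{t\to\infty}t^{\alpha/2}\|e^{t\Delta}f\|_\infty .
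$$
Thus $B_\infty$ is the norm of the critical Besov space $\dot B^{-2/(m-1)}_{\infty,\infty}$, while $L(f)$ depends only on $\widehat f$ near the origin.

\begin{thm}\label{main}
Let $d\ge1$ and $m\ge2$. There are constants $0<c_0<C_0$, depending only on $d,m,\Gamma,v$, such that the following hold for all $s,\sigma\in\R$ and $u_0\in E^s_\sigma(\Gamma)$.
\begin{itemize}
\item[\rm(i)] If $L(u_0)<c_0$, then there is $s_0\le s$ such that
\begin{equation}\label{bound}
u\in C([0,\infty);E^{s_0}_\sigma),\qquad\sup_t\|u(t)\|_{E^{s_0}_\sigma}\le C_\sigma\|u_0\|_{E^s_\sigma}.
\end{equation}
Moreover, $u$ is a classical solution for large $t$, and $\|u(t)\|_{H^n}\to0$ as $t\to\infty$ for every $n$. If $L(u_0)>C_0$, then
$$
\limsup_{T\to\infty}T^{-1/2}\rho_{e^{i\theta}}(T)>0
$$
for all $\theta$ in a set of positive measure. Consequently, $L(u_0)=0$ if and only if for every $\lambda\in\C$ there is $s_0\le s$ with $U_\lambda\in C([0,\infty);E^{s_0}_\sigma)$.

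\item[\rm(ii)] Let $s_0\le s$ and $0<T\le\infty$. If $B_T(P_{-s_0}u_0)\le c_0$, then \eqref{bound} holds with $I_T$ in place of $[0,\infty)$. If $B_T(P_{-s_0}u_0)>C_0$, then there are $\theta\in\R$ and $s_1<s_0$ such that $U_{e^{i\theta}}\notin C(I_T;E^{s_1}_\sigma)$.

\item[\rm(iii)] Put $e_j=\sup_{t\ge0}\|u(t)-u^{(j)}(t)\|_{E^{s_0}_\sigma}$ for $j\ge1$. If $L(u_0)<c_0$, then $s_0$ in {\rm(i)} can be chosen so that $e_j\le C^j/j!$. If also $\|e^{t\Delta}u_0\|_\infty=O(t^{-\gamma/2})$ as $t\to\infty$ for some $\gamma>\alpha$, then $e_j\le C^j/(j!)^2$. If $\widehat u_0\ge0$ and $u_0\ne0$, then $e_j\ge C^{-j}/(j!)^2$, whatever $s_0$ is. Here $C$ may depend on $u_0,s_0,\sigma,\gamma$.
\end{itemize}
\end{thm}

We add some remarks on the statement.

\begin{itemize}
\item[(a)] We have $L(u_0)=0$ if $\widehat u_0$ vanishes near the origin and, by \eqref{decay}, for all data if $m\ge1+4/d$. These are the two cases of \cite{CWW}. For every $m$, it is enough that $\widehat u_0=o(|\xi|^{\alpha-d})$ as $\xi\to0$. This covers all Schwartz data with spectrum in $\Gamma$, since their Fourier transforms vanish to infinite order at $0$. For $m<1+4/d$, \eqref{fixed} fails for some smooth and arbitrarily small data, see Example \ref{ex1}.

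\item[(b)] With $s_0=s=0$, part (ii) gives a global solution in $H^\sigma$, for any $\sigma$, under smallness in $\dot B^{-2/(m-1)}_{\infty,\infty}$ alone. The corresponding result in \cite{CWW} needs $\sigma\ge\sigma_c$, a spectral gap and smallness in $H^\sigma$. By \cite{BC}, the condition on the spectrum cannot be omitted.

\item[(c)] The extra hypothesis in (iii) holds if there is a spectral gap, and for all data if $m>1+4/d$.

\item[(d)] The negative assertions cannot hold for every phase $\theta$, see Example \ref{ex3}. We do not identify the best values of $c_0$ and $C_0$, and $C_0$ comes from a compactness argument.
\end{itemize}

\subsection{Linear and multi-linear estimates}

Put $K=e^{|v|^2/4}$.

\begin{lemma}\label{shift}
Let $f\in\cE$, $t>0$, and $X=L^\infty$ or $H^\sigma$. Then $\|e^{t\Delta}f\|_X\le K\|P_{\sqrt t}f\|_X$.
\end{lemma}

\begin{proof}
Let $G_t$ be the heat kernel. The operator $e^{t\Delta}P_{-\sqrt t}$ is the convolution with $G_t(x-i\sqrt t\,v)$, whose modulus is $KG_t(x)$.
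\end{proof}

The next lemma is a converse. It uses that $\Gamma$ contains no line.

\begin{lemma}\label{LP}
Let $f\in H^\sigma(\Gamma)$, $\beta\ge0$, $n\in\{0,1\}$ and $y>0$. Then
$$
\|\Delta^nP_yf\|_\infty\le C_\beta\,y^{-\beta-2n}\sup_{0<t\le y^2}t^{\beta/2}\|e^{t\Delta}f\|_\infty .
$$
\end{lemma}

\begin{proof}
By scaling let $y=1$. Take a dyadic partition $1=\phi(\xi)+\sum_{j\ge1}\psi(2^{-j}\xi)$ with $\phi,\psi\in C_c^\infty$ and $\psi=0$ for $|\xi|\le1/2$. Changing $\psi$ outside $\Gamma$, we may assume that $v\cdot\xi\ge\kappa/4$ on its support. Then
$$
(-\Delta)^nP_1f=\sum_{j\ge0}4^{jn}a_j(2^{-j}D)\,e^{4^{-j}\Delta}f,
$$
where $a_0=|\xi|^{2n}\phi\,e^{|\xi|^2-v\cdot\xi}$ and $a_j=|\xi|^{2n}\psi\,e^{|\xi|^2-2^jv\cdot\xi}$ for $j\ge1$. We have
$$
\|\F^{-1}a_j\|_1\le C\|a_j\|_{H^d}\le C2^{jd}e^{-\kappa2^j/4}.
$$
These numbers remain summable after multiplication by $2^{j(\beta+2n)}$.
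\end{proof}

\begin{prop}\label{small}
There is $c_0>0$ with the following property. Let $0<T\le\infty$, $f\in H^\sigma(\Gamma)$ and $B_T(f)\le c_0$. Let $w$ be the solution with datum $f$, and let $w^{(j)}$ be its iterates. For $(t,y)$ in
$$
\Omega=\{(t,y):\ t\in I_T,\ y>-\sqrt t/2\},
$$
and for $X=L^\infty$ or $H^n$, $n=0,1,\dots$, we have
\begin{align}
\|P_yw(t)\|_X+\|P_yw^{(j)}(t)\|_X&\le C_X'\|P_{y+\sqrt t}f\|_X,\label{dom}\\
\|P_y(w^{(j+1)}-w^{(j)})(t)\|_2&\le\frac{C^{j+1}}{j!}\|P_{y+\sqrt t}f\|_2 .\label{diff}
\end{align}
Moreover, $w\in C(I_T;H^\sigma)$ and $\|w(t)\|_{H^\sigma}\le C_\sigma\|f\|_{H^\sigma}$.
\end{prop}

\begin{proof}
Put $\omega(r)=\min(r,\sqrt T)$. By Lemma \ref{LP} and \eqref{mono},
$$
\|P_rf\|_\infty\le\varepsilon\,\omega(r)^{-\alpha}\quad(r>0),\qquad\varepsilon=Cc_0 .
$$
Let $\delta=2K\varepsilon$, and fix $c_0$ so that $8K\delta^{m-1}\le1$.

For $(t,y)\in\Omega$ and $0\le\tau\le t$, write $r=y+\sqrt t$ and $y_\tau=y+\sqrt{t-\tau}$. Since $\sqrt\tau+\sqrt{t-\tau}\ge\sqrt t$ and $r>\sqrt t/2$, we have
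\begin{equation}\label{geom}
(\tau,y_\tau)\in\Omega,\qquad y_\tau+\sqrt\tau\ge r,\qquad t\le4\omega(r)^2 .
\end{equation}
Lemma \ref{shift} gives
\begin{equation}\label{duh}
\|P_ye^{t\Delta}f\|_X\le K\|P_rf\|_X,\qquad\|P_y\cA F(t)\|_X\le K\int_0^t\|P_{y_\tau}F(\tau)\|_X\,d\tau .
\end{equation}
With $b=KC_X\delta^{m-1}$ and $C_X$ as in \eqref{moser}, we claim that on $\Omega$
\begin{equation}\label{claim}
\|P_yw^{(j)}(t)\|_\infty\le\delta\,\omega(r)^{-\alpha},\qquad\|P_yw^{(j)}(t)\|_X\le Ke^{bt/\omega(r)^2}\|P_rf\|_X .
\end{equation}
This is trivial for $j=0$. Assume it for $j$. Both right-hand sides are nonincreasing in $r$, so \eqref{geom}, \eqref{duh} and \eqref{moser} give
\begin{align*}
\|P_yw^{(j+1)}(t)\|_X&\le K\|P_rf\|_X\Big(1+\int_0^t\frac b{\omega(r)^2}e^{b\tau/\omega(r)^2}d\tau\Big)=Ke^{bt/\omega(r)^2}\|P_rf\|_X,\\
\|P_yw^{(j+1)}(t)\|_\infty&\le K\varepsilon\,\omega(r)^{-\alpha}+Kt\,\delta^m\omega(r)^{-\alpha-2}\le\delta\,\omega(r)^{-\alpha}.
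\end{align*}
The case $X=H^0$ shows that all the Duhamel integrals converge absolutely in $L^2$, also when $y\le0$. This proves \eqref{claim}.

Using $|z_1^m-z_2^m|\le m\max(|z_1|,|z_2|)^{m-1}|z_1-z_2|$, the same induction gives
$$
\|P_y(w^{(j+1)}-w^{(j)})(t)\|_2\le\frac K{j!}\Big(\frac{Km\delta^{m-1}t}{\omega(r)^2}\Big)^j\|P_rf\|_2 .
$$
By \eqref{geom} this is \eqref{diff}. Hence, for each $y>0$ and each finite $T'\le T$, the sequence $P_yw^{(j)}$ converges in $C([0,T'];L^2)$, and $P_{2y}w^{(j)}$ converges in $C([0,T'];H^d)$. So the limit of $w^{(j)}$ is $w$. The bounds \eqref{claim} are preserved under convergence in $L^2$, and \eqref{dom} follows.

Finally, take an integer $n>\max(\sigma,0)$. By Plancherel's theorem,
$$
\|h\|_{H^\sigma}^2\sim\int_0^1y^{2(n-\sigma)-1}\|P_yh\|_{H^n}^2\,dy,\qquad h\in\cE .
$$
For each $y>0$ we have $P_yw\in C(I_T;H^n)$ and $\|P_yw(t)\|_{H^n}\le C\|P_yf\|_{H^n}$. This gives the bound in $H^\sigma$, and dominated convergence gives the continuity.
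\end{proof}

For any $u_0\in\cE$ and $T<\infty$ we have $B_T(P_yu_0)\le T^{\alpha/2}N(y)\le c_0$ when $y$ is large. So the iterates always converge to the solution, in some $C([0,T];E^{s'}_0)$.

\subsection{Holomorphic families of solutions}

The following proposition makes no assumption on Fourier supports.

\begin{prop}\label{koebe}
There is an integer $k=k(d,m)$ with the following property. Let $0<T<\infty$, and let $\lambda\mapsto w_\lambda$ be a holomorphic map from $\{|\lambda|<1\}$ into the space of bounded continuous functions on $[0,T]\times\R^d$. Suppose that each $w_\lambda$ is a mild solution of $\partial_tw-\Delta w=w^m$, and that $w_0\equiv0$. Then, for $0<t\le T$ and $0<|\lambda|<1$,
\begin{equation}\label{univ}
t^{\alpha/2}\|w_\lambda(t)\|_\infty\le2\Big(\frac k{\ln(1/|\lambda|)}\Big)^k .
\end{equation}
In particular, $t^{\alpha/2}\|\partial_\lambda w_\lambda(t)|_{\lambda=0}\|_\infty\le C_1:=2e^k$.
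\end{prop}

\begin{proof}
The last assertion follows from \eqref{univ} and Cauchy's estimate on $|\lambda|=e^{-k}$. To prove \eqref{univ} we may assume that the family is bounded, by considering $w_{\mu\lambda}$ and letting $\mu\uparrow1$. For $\eta>0$ and $k\ge1$ put
$$
a(\eta)=\sup\{t^{\alpha/2}\|w_\lambda(t)\|_\infty:\ 0<t\le T,\ |\lambda|=e^{-\eta}\},\qquad S_k=\sup_{\eta>0}\eta^ka(\eta).
$$
Schwarz's lemma gives $a(\eta)\le e^{k-\eta}a(k)$ for $\eta\ge k$, and $\eta^ke^{-\eta}$ decreases there. Therefore
$$
S_k=\sup_{0<\eta\le k}\eta^ka(\eta)<\infty .
$$
We must find one $k$ such that $S_k\le2k^k$ for all $T$ and all families.

Suppose that there is none. Then for each $k$ there is a family, depending on $k$, with $S_k>2k^k$. Choose $\eta_k\in(0,k]$, a point $\lambda_k$ with $|\lambda_k|=e^{-\eta_k}$, and $(t_k,x_k)$ such that
$$
\eta_k^k\,t_k^{\alpha/2}A_k\ge S_k/2,\qquad A_k:=|w_{\lambda_k}(t_k,x_k)| .
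$$
Then $t_k^{\alpha/2}A_k\ge1$, so $\ell_k:=A_k^{-1/\alpha}$ satisfies $\ell_k^2\le t_k$. For $-1/2\le\tau\le0$, $x\in\R^d$ and $\operatorname{Re}\zeta<k$, define
$$
W_k(\tau,x,\zeta)=A_k^{-1}\,w_{\lambda_k\exp(\eta_k\zeta/k)}\big(t_k+\ell_k^2\tau,\ x_k+\ell_kx\big).
$$
This function is holomorphic in $\zeta$, solves the same equation in $(\tau,x)$, and satisfies $|W_k(0,0,0)|=1$. The parameter has modulus $\exp(-\eta_k(1-\operatorname{Re}\zeta/k))$, and $t_k+\ell_k^2\tau\ge t_k/2$. So the definition of $S_k$ gives
$$
|W_k(\tau,x,\zeta)|\le\frac{S_k\,(t_k/2)^{-\alpha/2}}{A_k\,\eta_k^k\,(1-\operatorname{Re}\zeta/k)^k}\le2^{1+\alpha/2}\Big(1-\frac{\operatorname{Re}\zeta}k\Big)^{-k}.
$$

Let $\zeta$ range over a compact set. Duhamel's formula from $\tau=-1/2$ shows that the $W_k$ are uniformly H\"older continuous on $[-1/4,0]\times\R^d$. Cauchy's estimate gives equicontinuity in $\zeta$. A subsequence therefore converges locally uniformly on $[-1/4,0]\times\R^d\times\C$. The limit $W$ is continuous, is entire in $\zeta$, solves the equation in the sense of distributions for each $\zeta$, and satisfies
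$$
|W(0,0,0)|=1,\qquad|W(\tau,x,\zeta)|\le2^{1+\alpha/2}|e^\zeta| .
$$
By Liouville's theorem $W=e^\zeta V(\tau,x)$. The equation becomes
$$
e^\zeta(\partial_\tau-\Delta)V=e^{m\zeta}V^m\qquad\text{for all }\zeta\in\C .
$$
Comparing $\zeta=0$ with $\zeta=1$ gives $V=0$ for $-1/4<\tau<0$. By continuity $V(0,0)=0$, which contradicts $|V(0,0)|=1$.
\end{proof}

\begin{rem}
Let $f$ be any complex valued, bounded and uniformly continuous function with $t^{\alpha/2}\|e^{t\Delta}f\|_\infty>C_1$ for some $t>0$. By Proposition \ref{koebe} and the holomorphic dependence on the data, there is $\lambda$ with $|\lambda|<1$ such that the classical solution with datum $\lambda f$ blows up by time $t$. This is a complex analogue of the necessary condition for nonnegative solutions recalled in the introduction.
\end{rem}

We return to $u_0\in\cE$.

\begin{cor}\label{nec}
Let $T<\infty$. If $\rho_\lambda(T)<y$ for all $|\lambda|<R$, then $\lambda\mapsto P_yU_\lambda\in C([0,T];H^d)$ is holomorphic for $|\lambda|<R$, and $B_T(P_yu_0)\le C_1/R$.
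\end{cor}

\begin{proof}
Each $P_yU_\lambda$ is a solution in $C([0,T];H^d(\Gamma))$ with datum $\lambda P_yu_0$, so the local theory gives the holomorphy. Apply Proposition \ref{koebe} to $w_\lambda=P_yU_{R\lambda}$. By \eqref{int}, its derivative at $\lambda=0$ is $Re^{t\Delta}P_yu_0$.
\end{proof}

\begin{lemma}\label{subh}
The function $\theta\mapsto\rho_{e^{i\theta}}(T)$ is measurable. Put
$$
M(T)=\frac1{2\pi}\int_0^{2\pi}\max(\rho_{e^{i\theta}}(T),0)\,d\theta .
$$
Then $\rho_\lambda(T)\le\rho(T)$ for $|\lambda|\le1$, and $\rho_\lambda(T)\le3M(T)$ for $|\lambda|\le1/2$.
\end{lemma}

\begin{proof}
Let $\Gamma_n=\{\xi\in\Gamma:\ n\le v\cdot\xi<n+1\}$ and
$$
h_n(\lambda)=\frac1n\ln\max_{0\le t\le T}\|\widehat U_\lambda(t)\|_{L^2(\Gamma_n)},\qquad n\ge1 .
$$
The root test shows that $\rho_\lambda(T)=\limsup_nh_n(\lambda)$, and this gives the measurability. By Proposition \ref{exist}, $nh_n$ is the logarithm of the norm of a Banach space valued function, holomorphic near the closed unit disc. So $h_n$ is subharmonic there, or identically $-\infty$. The same proposition shows that the $h_n$ are uniformly bounded above on the closed disc. Poisson's inequality and Fatou's lemma give
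$$
\rho_\lambda(T)\le\frac1{2\pi}\int_0^{2\pi}\frac{1-|\lambda|^2}{|e^{i\theta}-\lambda|^2}\,\rho_{e^{i\theta}}(T)\,d\theta,\qquad|\lambda|<1 .
$$
Both bounds follow, since the kernel has mean $1$ and is at most $3$ for $|\lambda|\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $c_0$ be as in Proposition \ref{small}, decreased if necessary so that $c_0<1$. Put $C_0=2^{1+\alpha/2}KC_1$.

\medskip
{\it Step 1.} We prove (ii). The first assertion is Proposition \ref{small} for $f=P_{-s_0}u_0$. If the conclusion of the second one fails, then $\rho(T')\le-s_0$ for every finite $T'\le T$. By Lemma \ref{subh} and Corollary \ref{nec}, $B_T(P_yu_0)\le C_1$ for all $y>-s_0$. Letting $y\downarrow-s_0$ for each fixed $t$, we get $B_T(P_{-s_0}u_0)\le C_1\le C_0$.

\medskip
{\it Step 2.} Let $L(u_0)<c_0$. Choose $t_0$ such that $t^{\alpha/2}\|e^{t\Delta}u_0\|_\infty\le c_0$ for $t\ge t_0$. Then choose $y_0>\max(-s,0)$ such that $t_0^{\alpha/2}N(y_0)\le c_0$. By \eqref{mono}, $f=P_{y_0}u_0$ satisfies $B_\infty(f)\le c_0$. Hence \eqref{bound} holds for every $s_0\le-y_0$.

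For $t>4y_0^2$ we have $(t,-y_0)\in\Omega$, and \eqref{dom} gives
$$
\|u(t)\|_{H^n}\le C_n\|P_{\sqrt t}u_0\|_{H^n},\qquad n=0,1,\dots
$$
The right-hand side tends to $0$ as $t\to\infty$. The bound in $H^{n+1}$ and the continuity in $E^{s_0}_\sigma$ show that $u\in C((4y_0^2,\infty);H^n)$ for all $n$. So $u$ is a classical solution on this interval.

\medskip
{\it Step 3.} We assume that
\begin{equation}\label{ae}
\max(\rho_{e^{i\theta}}(T),0)=o(\sqrt T)\quad\text{as }T\to\infty,\text{ for almost every }\theta,
\end{equation}
and prove that $L(u_0)\le C_0$. Put $Z(T)=\max(Y(T),\sqrt T)$. Since $\rho_{e^{i\theta}}(T)\le Z(T)$, dominated convergence gives
\begin{equation}\label{MZ}
M(T)=o(Z(T)).
\end{equation}

We first show that $Z(T)=O(\sqrt T)$. Let $y=3M(T)+\sqrt T$. By Lemma \ref{subh} and Corollary \ref{nec}, $B_T(P_yu_0)\le2C_1$. Lemma \ref{LP} then gives $N(y+\sqrt T)\le C_2T^{-\alpha/2}$, with $C_2$ independent of $T$. Fix $q>1$ with $q>(m-1)C_2^{m-1}$. By the definition of $Y$,
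\begin{equation}\label{rec}
Z(T/q)\le3M(T)+2\sqrt T .
\end{equation}
By \eqref{decay}, $Z(T)=O(T^a)$ with $a=\max(1/2,\alpha/d)$. From \eqref{MZ} and \eqref{rec} we get, for all large $T$,
$$
Z(T)\le2\sqrt{qT}+\tfrac12q^{-a}Z(qT).
$$
We iterate this $n$ times. Since $a\ge1/2$, the result is
$$
Z(T)\le2\sqrt{qT}\sum_{j<n}2^{-j}+O(2^{-n}T^a).
$$
Letting $n\to\infty$ gives $Z(T)\le4\sqrt{qT}$.

Now \eqref{MZ} shows that $3M(T)<\sqrt T$ for large $T$. Lemma \ref{subh} and Corollary \ref{nec} yield $B_T(P_{\sqrt T}u_0)\le2C_1$. By Lemma \ref{shift},
$$
\|e^{2T\Delta}u_0\|_\infty\le K\|e^{T\Delta}P_{\sqrt T}u_0\|_\infty\le2KC_1T^{-\alpha/2}.
$$
Thus $L(u_0)\le C_0$.

It follows that if $L(u_0)>C_0$, then the relation in \eqref{ae} fails on a set of positive measure. This set is measurable because $\rho_\lambda(T)$ is monotone in $T$. For these phases $\rho_{e^{i\theta}}$ is unbounded, so $U_{e^{i\theta}}$ lies in no space $C([0,\infty);E^{s_0}_\sigma)$. Since $L(\lambda u_0)=|\lambda|L(u_0)$, the equivalence in (i) follows from this and Step 2.

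\medskip
{\it Step 4.} We prove the upper bounds in (iii). Take $y_0$ and $f$ as in Step 2, and put $w^{(j)}=P_{y_0}u^{(j)}$ and $s_0=-y_0-2$. Summing \eqref{diff} at $y=1$ and using that $P_1:L^2(\Gamma)\to H^\sigma(\Gamma)$ is bounded, we get $e_j\le C^j/j!$.

Under the extra hypothesis, $t^{\gamma/2}\|e^{t\Delta}f\|_\infty$ is bounded on $(0,\infty)$, and $f\in L^\infty$. Lemma \ref{LP} and \eqref{dom} then give
$$
\|P_yw^{(j)}(t)\|_\infty\le C(1+y)^{-\gamma},\qquad y>0,\ t\ge0 .
$$
Let $\nu=(m-1)\gamma-2>0$ and
$$
D_j=\sup_{t\ge0,\ y>0}(1+y)^{j\nu}\|P_y(w^{(j+1)}-w^{(j)})(t)\|_2 .
$$
Then $D_0\le\|f\|_2$. For $j\ge1$, \eqref{duh} gives
$$
\|P_y(w^{(j+1)}-w^{(j)})(t)\|_2\le CD_{j-1}\int_0^\infty\frac{d\tau}{(1+y+\sqrt\tau)^{2+j\nu}}=\frac{2CD_{j-1}}{j\nu(j\nu+1)}(1+y)^{-j\nu}.
$$
Hence $D_j\le C^{j+1}/(j!)^2$. Summing as before, we get $e_j\le C^j/(j!)^2$.

\medskip
{\it Step 5.} Let $\widehat u_0\ge0$ and $u_0\ne0$. Choose $R$ so that $g=\F^{-1}(\chi_{\{|\xi|\le R\}}\widehat u_0)\ne0$, and define
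$$
g_1=e^{t\Delta}g,\qquad g_{i+1}=\cA(g_1^{m-1}g_i).
$$
By induction, the functions $\widehat{u^{(i)}}$ are nonnegative and nondecreasing in $i$, and $\F(u^{(i)}-u^{(i-1)})\ge\widehat g_i\ge0$. Therefore $\F(u-u^{(j)})\ge\widehat g_{j+1}$. Also $\widehat g_i$ is supported in $\{|\xi|\le miR\}$.

Put $p_i(t)=g_i(t,0)$, which is a constant multiple of $\|\widehat g_i(t)\|_1$, and let $\Lambda=(m(j+1)R)^2$. For $t\le1$ and $i\le j$ we have $p_1(t)\ge c>0$ and
$$
p_{i+1}(t)\ge c^{m-1}\int_0^te^{-(t-\tau)\Lambda}p_i(\tau)\,d\tau .
$$
Hence $p_{j+1}(t)\ge c^{(m-1)j+1}e^{-t\Lambda}t^j/j!$. Taking $t=1/j$ and using $j^j\le e^jj!$, we get $p_{j+1}(1/j)\ge C^{-j}/(j!)^2$. The Cauchy--Schwarz inequality on the support of $\widehat g_{j+1}$ gives
$$
p_{j+1}(t)\le C^j\|g_{j+1}(t)\|_{E^{s_0}_\sigma}\le C^je_j .
$$
This proves the lower bound in (iii) and completes the proof. \qed

\section{The loss of regularity for SLH}\label{s3}

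The number $Y(T)$ is the height above which the equation $z'=z^m$, $z(0)=|P_yu_0(x)|$, can be solved up to time $T$ for all $x$. It determines the loss of regularity up to the diffusion length.

\begin{thm}\label{loss}
For every $\delta\in(0,1)$ there is $C_\delta$ such that, for all $u_0\in\cE$ and $T>0$,
\begin{equation}\label{two}
Y((1-\delta)T)-C_\delta\sqrt T\le\rho(T)\le Y(T).
\end{equation}
In particular, $\max(\rho(T),0)=o(T^{2/(d(m-1))})$ as $T\to\infty$. If $y^\beta N(y)\to a\in(0,\infty)$ as $y\to\infty$ for some $0<\beta<\alpha$, then
\begin{equation}\label{asym}
\rho(T)=(1+o(1))\big((m-1)a^{m-1}T\big)^{1/(\beta(m-1))},\qquad T\to\infty .
\end{equation}
\end{thm}

\begin{proof}
The upper bounds are in Proposition \ref{exist}. Under the last hypothesis, $Y(T)$ has the asymptotics \eqref{asym}, with an exponent larger than $1/2$. So \eqref{asym} follows from \eqref{two} on letting $T\to\infty$ and then $\delta\to0$.

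It remains to prove the lower bound in \eqref{two}. By the scaling $u\mapsto T^{\alpha/2}u(Tt,\sqrt Tx)$ we may assume that $T=1$. Let $y>\rho(1)$ and $w_\lambda=P_yU_\lambda$, and define $\mu\in(0,1)$ by $\mu^{m-1}=1-\delta/2$.

By Lemma \ref{subh} and Corollary \ref{nec}, the family $w_\lambda$ is holomorphic in the unit disc, and $B_1(P_yu_0)\le C_1$. Thus $N(y+1)\le C$ by Lemma \ref{LP}. By \eqref{ode}, $\|P_1w_\lambda(t)\|_\infty\le2C$ on an interval $[0,t_1]$ with $t_1>0$ independent of the data. On $[t_1,1]$ we use \eqref{univ} and \eqref{mono}. We obtain a constant $Q=Q(\delta)$ such that
$$
\|P_1w_\lambda(t)\|_\infty\le Q,\qquad0\le t\le1,\ |\lambda|=\mu .
$$
For $R>0$, Lemma \ref{LP} with $\beta=0$ and $n=1$ gives $\|\Delta P_{1+R}w_\lambda(t)\|_\infty\le CQR^{-2}$. Fix $R=R(\delta)$ so large that
$$
CQR^{-2}\exp\big(m(Q+1)^{m-1}\big)<1 .
$$

Given $x\in\R^d$, choose $\lambda$ with $|\lambda|=\mu$ such that $z(t)=P_{1+R}w_\lambda(t,x)$ satisfies $z(0)\ge0$. On $[0,1]$ we have
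$$
|z|\le Q,\qquad|z'-z^m|\le CQR^{-2}.
$$
Suppose that $(m-1)z(0)^{m-1}\ge1$. Then the solution of $\tilde z'=\tilde z^m$, $\tilde z(0)=z(0)$, reaches $Q+1$ at some time $t_2<1$. Gronwall's inequality gives $|z(t_2)-\tilde z(t_2)|<1$, which contradicts $|z|\le Q$. Hence $(m-1)z(0)^{m-1}<1$.

Taking the supremum over $x$, we get $(m-1)\mu^{m-1}N(y+1+R)^{m-1}\le1$. Since $\mu^{m-1}>1-\delta$, this implies $Y(1-\delta)\le y+1+R$. Now let $y\downarrow\rho(1)$.
\end{proof}

\section{Examples of solutions for SLH}\label{s4}

If $\widehat u_0\ge0$, then induction on the iterates gives $|\widehat U_\lambda|\le\widehat u$ for $|\lambda|=1$. So $\rho_1(T)=\rho(T)$, and the lower bounds above apply to the solution $u$ itself.

\begin{example}[The exponent $1+4/d$]\label{ex1}
Let $m<1+4/d$, that is, $d/2<\alpha$. For $\beta>d/2$ and $\varepsilon>0$ put
$$
\widehat u_0=\varepsilon\,(v\cdot\xi)^{\beta-d}e^{-v\cdot\xi}\chi_\Gamma .
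$$
Then $u_0$ belongs to every $H^n$. By homogeneity, $N(y)=P_yu_0(0)=c_\beta\,\varepsilon(1+y)^{-\beta}$ for $y>-1$. If $\beta<\alpha$, then \eqref{asym} shows that $\rho_1(T)$ grows like $T^{1/(\beta(m-1))}$, however small $\varepsilon$ is. Together with remark (a) after Theorem \ref{main}, this proves the following for any given $s,\sigma$:
\begin{center}
\emph{\eqref{fixed} holds for all $u_0\in E^s_\sigma(\Gamma)$ if and only if $m\ge1+4/d$.}
\end{center}
Letting $\beta\downarrow d/2$ shows that the exponent $2/(d(m-1))$ in Theorem \ref{loss} cannot be lowered. If $\beta=\alpha$, then $L(u_0)$ is a positive multiple of $\varepsilon$. In this case $\rho_1$ is bounded above for small $\varepsilon$. For large $\varepsilon$, by \eqref{two}, $\rho_1(T)$ is comparable to $\sqrt T$ as $T\to\infty$.
\end{example}

\begin{example}[The exponent $\sigma_c$]\label{ex2}
If $\sigma\ge\sigma_c$, the Cauchy--Schwarz inequality gives $B_1(f)\le C\|f\|_{H^\sigma}$. By density, $B_T(f)\to0$ as $T\to0$ for each $f\in H^\sigma(\Gamma)$. So by Theorem \ref{main}(ii), every $u_0\in E^s_\sigma(\Gamma)$ has a solution in $C([0,T];E^s_\sigma)$ for some $T>0$.

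If $\sigma<\sigma_c$, choose $\alpha<\beta<d/2-\sigma$ and put
$$
\widehat f=\varepsilon|\xi|^{\beta-d}\chi_{\Gamma\cap\{|\xi|\ge1\}},\qquad u_0=P_sf\in E^s_\sigma(\Gamma).
$$
Then $\|e^{t\Delta}f\|_\infty$ is comparable to $\varepsilon t^{-\beta/2}$ for small $t$, so $B_T(f)=\infty$ for all $T>0$. Theorem \ref{main}(ii) gives $\rho_1(T)=\rho(T)>-s$ for all $T>0$. Thus, for these arbitrarily small data, there is no solution in $C([0,T];E^s_{\sigma'}(\Gamma))$ for any $T>0$ and any $\sigma'$. For $s=0$ this strengthens the failure of $C^m$ dependence proved in \cite{CWW} to nonexistence.
\end{example}

\begin{example}[The phase]\label{ex3}
Let $d=1$, $m=2$, $\Gamma=[0,\infty)$, $v=1$ and $u_0=(1-ix)^{-3/4}$. This is Example \ref{ex1} with $\beta=3/4$ and $N(y)=(1+y)^{-3/4}$. So $L(u_0)=\infty$ and
$$
\rho_1(T)=(1+o(1))T^{4/3}.
$$
On the other hand, it is proved in \cite{GNSY} that for $m=2$, a bounded continuous datum $f$ with $\operatorname{Re}f<A\operatorname{Im}f$ everywhere, for some $A>0$, has a global classical solution which is bounded on finite time intervals. Since $|\arg u_0|<3\pi/8$, this applies to $f=-u_0$ with $A=1/3$. By the local theory, $U_{-1}\in C([0,\infty);H^1)$. Hence \eqref{fixed} holds for $-u_0$ and fails for $u_0$. No condition which is invariant under changes of phase can therefore characterize \eqref{fixed} for a single datum. This is why the equivalence in Theorem \ref{main} involves all complex multiples.
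\end{example}

\end{document}
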